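\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\op}{\overline{p}}
\newcommand{\oq}{\overline{q}}
\newcommand{\orr}{\overline{r}}
\newcommand{\oa}{\overline{a}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}

\title{Admissibility of $\Pi_2$-Rules: A Sharp Transfer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

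\begin{document}
\maketitle

\begin{abstract}
Almeida and Ghilardi proved that decidability of admissibility passes from standard rules to $\Pi_2$-rules in strongly algebraizable logics with three interpolation properties. We obtain this conclusion for all finitely equivalential logics from one hypothesis, which is weaker than their third and does not imply interpolation. We also show that it cannot be deleted. The transfer fails for the weak Kreisel--Putnam logic of depth three, and for a finitely axiomatizable logic satisfying their first two hypotheses. It fails even under all three, if interpolants are not required to be computable.
\end{abstract}

\section{Introduction}

A $\Pi_2$-rule is an inference rule in which some variables of the premises must be fresh. Familiar examples are Gabbay's irreflexivity rule \cite{Gab} and the density rule of Takeuti and Titani \cite{TT}. Bezhanishvili, Carai, Ghilardi and Landi \cite{BCGL} gave methods for recognizing the admissibility of modal $\Pi_2$-rules of a special shape. Almeida and Ghilardi \cite{AG} treated arbitrary $\Pi_2$-rules, and reduced their admissibility to that of standard rules. Their theorem assumes Maehara interpolation, right uniform interpolation and a finitary form of left uniform interpolation. The first two properties serve to show that finite approximations of left uniform interpolants are stable under substitution.

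In this paper we determine which of these hypotheses are needed. The first two can be removed, and the third can be weakened by allowing auxiliary variables. Algebraically, what remains is that the validity of equations in polynomial algebras is effectively first-order definable. The proof is short. It represents a substitution by a set of equivalences, a device used for modal systems in \cite[Sections 3 and 4]{BCGL}.

Most of our work concerns the question this raises: does the transfer hold with no hypothesis at all, or at least under the two discarded ones? Both answers are negative. The closest earlier negative result we know is the undecidability of conservativity in $\mathsf{S5}\times\mathsf{S5}$, due to Kurucz, Wolter and Zakharyaschev \cite{KWZ}; see \cite{BCGL} for the link between conservativity and $\Pi_2$-rules. That logic is not locally tabular and lacks interpolation. Our first counterexample is locally tabular, and the other two have uniform interpolation.

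Section \ref{sec:main} states the results. Section \ref{sec:red} proves the transfer theorem and describes its hypothesis algebraically, and Section \ref{sec:app} applies it to logics outside the scope of \cite{AG}. Sections \ref{sec:W} and \ref{sec:two} contain the counterexamples, and Section \ref{sec:conc} concludes. A quantifier elimination argument is deferred to the Appendix.

\section{Admissibility of $\Pi_2$-rules and the Main Results}\label{sec:main}

A \emph{logic} $\vdash$ is a finitary, substitution-invariant consequence relation in an effectively given signature. Capital Greek letters denote finite sets of formulas. Differently named tuples of variables are disjoint.

\begin{assumption}\label{ass}
All logics are \emph{finitely equivalential}: there is a finite set $x\Leftrightarrow y$ of formulas in $x,y$ such that $\vdash x\Leftrightarrow x$ and $(x\Leftrightarrow y)\cup\{\phi(x,\oz)\}\vdash\phi(y,\oz)$ for every $\phi$.
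\end{assumption}

This covers the \emph{strongly algebraizable} logics of \cite{AG}, those whose equivalent algebraic semantics is a variety \cite{Font}.

A substitution $\sigma$ \emph{unifies} $\Gamma$ if $\vdash\sigma\Gamma$. It is \emph{$\op$-invariant} if it fixes $\op$ and maps the other variables to formulas without $\op$. The search for $\op$-invariant unifiers is called unification with \emph{simple variable restrictions}. A $\Pi_2$-rule
\[
\forall\op\,\Gamma(\op,\oq)\,/^2\,\psi(\oq)
\]
is \emph{admissible} if every $\op$-invariant unifier of $\Gamma$ unifies $\psi$. By \cite[Section 2]{AG}, this means that adding the rule produces no new theorems. The rule is \emph{standard} if $\op$ is empty.

The hypotheses of \cite{AG} are the following.
\begin{itemize}
\item[(M)] \emph{Maehara interpolation.} If $\Gamma(\op,\oq)\cup\Sigma(\oq,\orr)\vdash\Sigma'(\oq,\orr)$, then $\Gamma\vdash\Pi$ and $\Pi\cup\Sigma\vdash\Sigma'$ for some $\Pi(\oq)$.
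\item[(R)] \emph{Right uniform interpolation.} For each $\Gamma(\op,\oq)$, some $\Pi(\oq)$ has the same consequences as $\Gamma$ among formulas without $\op$.
\item[(L)] \emph{Left-finitary uniform interpolation.} From $\Gamma(\op,\oq)$ one can compute $\Theta_1(\oq),\dots,\Theta_n(\oq)$ such that any $\Sigma(\oq,\orr)$ entails $\Gamma$ iff it entails some $\Theta_i$.
\end{itemize}
Each implies \emph{deductive interpolation}, the case $\Sigma=\emptyset$ of (M). \emph{Left uniform interpolation} is (L) with $n=1$ and no computability requirement.

The main theorem of \cite{AG} concerns decidable, strongly algebraizable logics with (M), (R) and (L). It states that if admissibility is decidable for standard rules, then it is decidable for $\Pi_2$-rules. We use the following weakening of (L).

\begin{definition}\label{def:approx}
An \emph{approximation} of $\Gamma(\op,\oq)$ with respect to $\op$ is a finite, possibly empty list $\Theta_1(\oq,\oz),\dots,\Theta_n(\oq,\oz)$ such that:
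\begin{itemize}
\item[(i)] $\Theta_i\vdash\Gamma$ for each $i$;
\item[(ii)] if $\Sigma(\oq,\orr)\vdash\Gamma$, then $\Sigma\vdash\Theta_i(\oq,\ochi)$ for some $i$ and some formulas $\ochi(\oq,\orr)$.
\end{itemize}
A logic has \emph{computable approximations} if such a list can be computed from $\Gamma$ and $\op$.
\end{definition}

Thus (L) is the case in which $\oz$ is empty.

\begin{theorem}\label{thm:A}
Let $\Theta_1,\dots,\Theta_n$ be an approximation of $\Gamma$ with respect to $\op$. Then $\forall\op\,\Gamma/^2\psi$ is admissible iff all the standard rules $\Theta_i/\psi$ are admissible. Hence, in a logic with computable approximations, the admissibility problems for standard rules and for $\Pi_2$-rules are Turing equivalent.
\end{theorem}

\begin{theorem}\label{thm:B}
Each of the following classes contains a decidable, strongly algebraizable logic in a finite signature whose admissibility problem is decidable for standard rules and undecidable for $\Pi_2$-rules:
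\begin{itemize}
\item[(a)] finitely axiomatizable, locally tabular intermediate logics;
\item[(b)] finitely axiomatizable logics with {\rm(M)} and {\rm(R)}, in which right uniform interpolants are computable;
\item[(c)] logics with {\rm(M)}, {\rm(R)} and left uniform interpolation.
\end{itemize}
\end{theorem}

Theorems \ref{thm:A} and \ref{thm:B}(b) together give a complete answer for the original hypotheses.

\begin{corollary}
The main theorem of \cite{AG} remains true for a subset of the hypotheses {\rm(M)}, {\rm(R)}, {\rm(L)} if and only if that subset contains {\rm(L)}.
\end{corollary}

\section{Reduction to Standard Unification}\label{sec:red}

\begin{lemma}\label{lem:red}
Let $\Theta_1,\dots,\Theta_n$ be an approximation of $\Gamma(\op,\oq)$, and let $\oxi$ be formulas without $\op$. Then $\vdash\Gamma(\op,\oxi)$ iff $\vdash\Theta_i(\oxi,\ochi)$ for some $i$ and some $\ochi$.
\end{lemma}

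\begin{proof}
From right to left, substitute into (i). For the converse, rename the variables of $\oxi$ to a fresh tuple $\orr$ and put $\Sigma=\bigcup_j(\xi_j\Leftrightarrow q_j)$. Since $\vdash\Gamma(\op,\oxi)$, Assumption \ref{ass} gives $\Sigma\vdash\Gamma(\op,\oq)$. By (ii), $\Sigma\vdash\Theta_i(\oq,\ochi(\oq,\orr))$ for some $i$ and $\ochi$. Substituting $\oxi$ for $\oq$ turns $\Sigma$ into a set of theorems. Hence $\vdash\Theta_i(\oxi,\ochi(\oxi,\orr))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:red}, the $\op$-invariant unifiers of $\Gamma$ and the unifiers of the sets $\Theta_i$ have the same restrictions to $\oq$, up to renaming. Whether a substitution unifies $\psi(\oq)$ depends only on this restriction. For the last claim, note that standard rules are $\Pi_2$-rules.
\end{proof}

The result of \cite{AG} on finitary unification type extends in the same way.

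\begin{corollary}
If approximations always exist and standard unification is finitary, then unification with simple variable restrictions is finitary.
\end{corollary}

\begin{proof}
Take finite bases of unifiers for the $\Theta_i$, with values not containing $\op$, and restrict them to $\oq$. By Lemma \ref{lem:red}, these restrictions unify $\Gamma$, and every $\op$-invariant unifier of $\Gamma$ is an instance of one of them.
\end{proof}

\subsection{Algebraic Characterization of Approximations}

Let $\vdash$ be algebraizable, with a quasivariety $\mathbf K$ as its semantics, and identify formulas with their equational translations. For $A\in\mathbf K$, let $A[\op]$ be the coproduct of $A$ with the free algebra on $\op$.

\begin{proposition}
$\Gamma(\op,\oq)$ has an approximation iff there is a first-order formula $\delta(\oq)$ such that, for all $A\in\mathbf K$ and $\oa\in A$,
\[
A\models\delta(\oa)\iff A[\op]\models\Gamma(\op,\oa).
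\]
If $\vdash$ is recursively enumerable, an approximation can be computed from $\Gamma$ and $\delta$.
\end{proposition}

\begin{proof}
The algebra $A[\op]$ is presented by the positive diagram of $A$ and the extra generators $\op$. By finitarity, the right-hand side holds iff $A\models\exists\oz\,\Theta(\oa,\oz)$ for some $\Theta(\oq,\oz)$ entailing $\Gamma$. Given an approximation, we can therefore take $\delta=\bigvee_i\exists\oz\,\Theta_i$.

Conversely, given $\delta$, compactness yields $\Theta_1,\dots,\Theta_n$ entailing $\Gamma$ with $\mathbf K\models\delta\to\bigvee_i\exists\oz\,\Theta_i$. In the enumerable case they can be found by searching through proofs. If $\Sigma(\oq,\orr)\vdash\Gamma$, then the algebra presented by $\Sigma$ satisfies $\delta(\oq)$, and hence some $\Theta_i(\oq,\ochi)$. This is (ii).
\end{proof}

\section{Applications}\label{sec:app}

We give two examples in which Theorem \ref{thm:A} yields decidability of admissibility for $\Pi_2$-rules. The first fails (R). The second fails all three hypotheses of \cite{AG}. Modal logics are taken with their global consequence relations.

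\begin{example}
A normal modal logic with computable local uniform interpolants satisfies (L), because $\Sigma\vdash\Gamma$ means that $\vdash\Box^{\le k}\bigwedge\Sigma\to\bigwedge\Gamma$ for some $k$. Consider the next-time logic $\mathsf K\oplus(\Box p\leftrightarrow\Diamond p)$, whose models are $\omega$-words of valuations. Its formulas are Boolean combinations of independent atoms $\Box^ip$, so Boolean quantification computes local uniform interpolants.

Property (R) fails, by a fixpoint argument of the kind used in \cite{KM}. The set $\{q\to p,\ p\to\Box p,\ p\to q'\}$ entails every $q\to\Box^nq'$. Its consequences in $q,q'$ of modal depth at most $d$ all hold in the word with $q$ true only at $0$ and $q'$ true only at $0,\dots,d$. That word refutes $q\to\Box^{d+1}q'$.

A standard rule $\Gamma/\psi$ of depth at most $d$ is inadmissible iff, for some letter $a$ and finite word $w$, the word $a^{d+1}wa^\omega$ satisfies $\Gamma$ everywhere and refutes $\psi$ somewhere. For necessity, apply a refuting substitution to a countermodel of the form $0^ku0^\omega$ with $k$ large. For sufficiency, let $v=a^{d+1}wa^{d+1}$, and call a position marked if it satisfies $y\wedge\bigwedge_{1\le i\le|v|}\Box^i\neg y$. The substitution that writes a copy of $v$ ending at each marked position, and $a$ elsewhere, unifies $\Gamma$ but not $\psi$. The criterion is a reachability question about words of length $d+1$, so it is decidable.
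\end{example}

\begin{example}
Let $n\ge3$, and consider the extension of $\mathsf{S4.3}$ whose finite rooted frames are the chains of at most $n$ clusters. It is decidable and locally tabular, and it lacks deductive interpolation \cite{GM}. Its unifiable formulas are projective \cite{DW}, and unifiability can be tested with $\top$ and $\bot$. So standard admissibility is decidable.

Let $\oz=z_1,\dots,z_n$. We claim that the finitely many formulas in $\oq,\oz$ which entail $\Gamma(\op,\oq)$ form an approximation. Suppose $\Sigma(\oq,\orr)\vdash\Gamma$. Let $X$ be the finite canonical model of $\Sigma$, let $\chi_j$ define its points of depth $j$, and interpret $z_j$ as $\chi_j$. Let $\theta$ be the strongest formula in $\oq,\oz$ true throughout $X$. Then $\Sigma\vdash\theta(\oq,\ochi)$, and it remains to show $\theta\vdash\Gamma$.

The root of a finite rooted model $Y$ of $\theta$ is $\oq\oz$-bisimilar to some $x_0\in X$. Take all $\oq\oz$-bisimilar pairs $(y,x)$ with $x\ge x_0$, and preorder them by their first coordinates. This gives a chain of at most $n$ clusters. Since $\oz$ determines the cluster of $x$, both projections are p-morphisms. Pull back $\orr$ from $X$ and $\op,\oq$ from $Y$. The result is a model of $\Sigma$, hence of $\Gamma$. Therefore $Y\models\Gamma$.
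\end{example}

\section{$\Pi_2$-rules in a Weak Kreisel--Putnam Logic}\label{sec:W}

In this section we prove Theorem \ref{thm:B}(a). Let $\W$ be $\mathsf{IPC}$ extended by the axiom of depth at most three and the weak Kreisel--Putnam axiom
\[
(\neg p\to\neg q\vee\neg r)\to(\neg p\to\neg q)\vee(\neg p\to\neg r).
\]
As a finitely axiomatized logic of finite depth, $\W$ is locally tabular, complete for its finite rooted frames, and decidable \cite{CZ}. Its variety is therefore coherent and has the $\forall$-factorization property, two of the three algebraic conditions used in \cite{AG}. The frames in our reduction are truncated Medvedev frames. Medvedev's logic itself was recently proved undecidable \cite{AK,Paw}.

All frames in this section are finite. Call the maximal points \emph{vertices}. An \emph{edge} joining distinct vertices $a,b$ is a point whose maximal successors are exactly $a$ and $b$. The displayed axiom is valid iff any two vertices above a point $x$ are joined by an edge $y\ge x$. Indeed, if the conclusion fails at $x$, then $x$ sees vertices forcing $\neg p\wedge q$ and $\neg p\wedge r$. An edge joining them, or the vertex itself if they coincide, refutes the premise. Conversely, given $a,b$, make $q$ true at $a$, $r$ at $b$, and $p$ at the other vertices.

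It follows that, in a rooted $\W$-frame, a point of depth at most two sees at most two vertices. This applies to every non-root point. A rooted frame of depth at most three with at most two vertices is always a $\W$-frame. One with more vertices is a $\W$-frame iff its non-root points see at most two vertices and any two vertices are joined by an edge.

Let $F$ be a frame with root $\rho$. Take a variable $z_U$ for each upset $U$, with the \emph{canonical valuation} $z_U\mapsto U$. The Jankov formula $\chi_F$ in these variables fails at $\rho$. Whenever it fails at a point $x$ of a model, the submodel generated by some $x'\ge x$ has a valuation-preserving p-morphism onto $F$ \cite[Chapter 9]{CZ}. As p-morphisms do not increase depth, we obtain:

\begin{lemma}\label{lem:jankov}
Let $F$ have depth three and let $N$ be a rooted $\W$-model. Then $\chi_F$ holds at all non-root points of $N$. If it fails at the root, there is a p-morphism of $N$ onto $F$ preserving every $z_U$.
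\end{lemma}

For a model $M$, we write $\sigma M$ for the model on the same frame in which $q$ is interpreted as $\sigma q$ is in $M$.

\begin{proposition}
Admissibility of standard rules in $\W$ is decidable.
\end{proposition}

\begin{proof}
Let $\Gamma/\psi$ have $m$ subformulas, and put $k=1+3(m+1)+\binom{2m+2}{2}$. We show that an inadmissible rule is refuted by a substitution whose values use at most $2^k$ variables. Such substitutions can be listed up to equivalence and tested, since $\W$ is locally tabular and decidable.

Let $\sigma$ unify $\Gamma$, and let $\sigma\psi$ fail at the root $\rho$ of a $\W$-model $M$. If $M$ has depth at most two, it has at most three points, and it suffices to identify variables with the same value in $M$. So let $M$ have depth three.

Choose a point of depth two. For each subformula of the rule that fails at a non-root point of $\sigma M$, choose one such point. Add the vertices above the chosen points. If there are at least three of them, add one edge for each pair. Together with $\rho$, this gives a $\W$-frame $F$ of depth three with at most $k$ points, and $F\setminus\{\rho\}$ is an upset of $M$.

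Let $v$ be the restriction to $F$ of the valuation of $\sigma M$. By induction, subformulas of the rule have the same truth values in $(F,v)$ as in $\sigma M$. The only nontrivial case is an implication at $\rho$, and it is covered by the chosen points. So $(F,v)$ satisfies $\Gamma$ and refutes $\psi$.

Obtain $\tau$ from $\sigma$ by replacing each variable $y$ in its values by $z_U$, where $U$ is the set of points of $F$ forcing $y$ in $M$. Then $\tau$ unifies $\Gamma$. Under the canonical valuation, $\tau q$ agrees with $v(q)$ on $F\setminus\{\rho\}$. We correct it at the root by putting
\[
\sigma'q=\begin{cases}\chi_F\to\tau q&\text{if }\rho\in v(q),\\ \chi_F\wedge\tau q&\text{otherwise.}\end{cases}
\]
Now $\sigma'F=(F,v)$, so $\sigma'$ does not unify $\psi$. Let $N$ be a rooted $\W$-model. If $N\models\chi_F$, then $\sigma'N=\tau N\models\Gamma$. Otherwise $\sigma'N$ maps p-morphically onto $(F,v)$ by Lemma \ref{lem:jankov}, and again satisfies $\Gamma$. Thus $\sigma'$ unifies $\Gamma$.
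\end{proof}

It is undecidable whether a finite set $\mathcal T$ of Wang tiles tiles some torus \cite{GK}. We reduce this problem to inadmissibility of $\Pi_2$-rules.

A \emph{colour} is an element of $\mathcal T\times\mathbb Z_3^2$. Put $(t,i,j)\,H\,(t',i+1,j)$ if $t'$ fits to the right of $t$, and $(t,i,j)\,V\,(t',i,j+1)$ if $t'$ fits above $t$. We use free variables $g$, $e$ and $q_\kappa$ for each colour $\kappa$, and bound variables $p_1,\dots,p_4$.

A rooted $\W$-model is \emph{guarded} if $g$ holds exactly at its non-root points. A vertex has colour $\kappa$ if it forces $q_\kappa$, and an edge is \emph{red} if it refutes $e$. For vertices, write $aHb$ if their colours are $H$-related and some red edge joins them. Define $aVb$ likewise. Let $X_i$ be the set of vertices forcing $p_i$. Consider the following conditions.
\begin{itemize}
\item[(G1)] Each vertex has exactly one colour, and all nine elements of $\mathbb Z_3^2$ occur.
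\item[(G2)] If $X_1\ne\emptyset$, then some member of $X_1$ has an $H$-successor, and some member has a $V$-successor.
\item[(G3)] Suppose that each $X_i$ is nonempty and of a single colour $\kappa_i$, with $\kappa_1H\kappa_2$, $\kappa_1V\kappa_3$ and $\kappa_2V\kappa_4$. Suppose that all edges between $X_1$ and $X_2$, between $X_1$ and $X_3$, and between $X_2$ and $X_4$ are red. Then $aHb$ for some $a\in X_3$ and $b\in X_4$.
\end{itemize}

\begin{lemma}
From $\mathcal T$ one can compute a formula $\beta$ which holds at the root of a guarded model iff {\rm(G1)--(G3)} hold.
\end{lemma}

\begin{proof}
The root forces $g\to\alpha$ iff all non-root points force $\alpha$. It forces $\alpha\to g$ iff it does not force $\alpha$. We can therefore express every Boolean combination of statements ``all non-root points force $\alpha$''.

Applied to $\neg\alpha$, such a statement says that no non-root vertex forces $\alpha$. This suffices for (G1). Given (G1), the root is neither a vertex nor an edge. Let $\alpha,\alpha'$ define disjoint sets of vertices. The statement for $e\vee\neg\alpha\vee\neg\alpha'$ says that no edge between these sets is red. The statement for $e\to\neg\alpha\vee\neg\alpha'$ says that all such edges are red. Conditions (G2) and (G3) are Boolean combinations of these three kinds of statement.
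\end{proof}

\begin{proposition}
The rule $\forall p_1\dots p_4\,((\beta\to g)\to g)\,/^2\,g$ is inadmissible in $\W$ iff $\mathcal T$ tiles a torus.
\end{proposition}

\begin{proof}
Write $\gamma$ for the premise. A guarded model satisfies $\gamma$ iff its root forces $\beta$.

Suppose that $\mathcal T$ tiles $\mathbb Z_k^2$; we may assume $3\mid k$. Let $F$ consist of a root, the vertices $\mathbb Z_k^2$, and exactly one edge for each pair of vertices. Colour each vertex by its tile and its coordinates modulo $3$. Let $U_\kappa$ be the set of vertices of colour $\kappa$. Let $U$ consist of all vertices and all edges joining non-adjacent cells. Put
\[
\sigma g=\chi_F,\qquad \sigma e=z_U,\qquad \sigma q_\kappa=z_{U_\kappa}.
\]
Then $\nvdash\sigma g$. To prove $\vdash\sigma\gamma$, we need only consider a rooted $\W$-model $N$ refuting $\chi_F$, with any valuation of the $p_i$. By Lemma \ref{lem:jankov}, $\sigma N$ is guarded and there is a p-morphism $f$ of $N$ onto $F$.

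The map $f$ sends the vertices onto the vertices and preserves colours, so (G1) holds. If $f(a)\neq f(b)$, there are edges joining $a$ and $b$, and all of them map to the unique edge joining $f(a)$ and $f(b)$. Hence
\[
aHb\iff f(b)=f(a)+(1,0),\qquad aVb\iff f(b)=f(a)+(0,1).
\]
This gives (G2). It also gives (G3), on choosing any $a_i\in X_i$. So the rule is inadmissible.

Conversely, let $\sigma$ be a $\op$-invariant unifier of $\gamma$ with $\nvdash\sigma g$. In a countermodel, take a maximal point refuting $\sigma g$, and let $M$ be the submodel it generates. Then $\sigma M$ is guarded and satisfies (G1)--(G3) for every valuation of the $p_i$. Taking singletons for $X_1$, we see that each vertex has an $H$-successor and a $V$-successor. We claim that
\begin{equation}\label{eq:grid}
a_1Ha_2,\quad a_1Va_3,\quad a_2Va_4\quad\Longrightarrow\quad a_3Ha_4.
\end{equation}

Extend $M$ to a frame $N$ with the same root. Add four vertices $a_1',\dots,a_4'$, and one edge for each pair of vertices of which at least one is new. This is a $\W$-frame. Let $f\colon N\to M$ be the identity on $M$ and send $a_i'$ to $a_i$. Send the new edge joining $x,y$ to $f(x)$ if $f(x)=f(y)$. Otherwise send it to an edge joining $f(x),f(y)$, choosing a red one if possible. Then $f$ is a p-morphism.

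Pull back the valuation along $f$, and reinterpret $p_i$ as $\{a_i'\}$. Since $\sigma$ is $\op$-invariant, $\sigma N$ is guarded, and it inherits the values of $e$ and the $q_\kappa$ through $f$. The hypotheses of (G3) hold in $\sigma N$. So $a_3'Ha_4'$, and hence $a_3Ha_4$.

Finally, choose an $H$-cycle in $\sigma M$ and a function $u$ selecting a $V$-successor of each vertex. By \eqref{eq:grid}, $u$ maps closed $H$-walks to closed $H$-walks of the same length. The iterated images of the cycle eventually repeat, and the rows between two repetitions tile a torus.
\end{proof}

This proves Theorem \ref{thm:B}(a).

\begin{remark}
Depth three is the least possible. An intermediate logic of depth at most two is either tabular or the logic of all frames of depth at most two. The latter is locally tabular and has interpolation \cite{GM}, so it satisfies (L). In the logic of a finite algebra $A$, admissibility of $\Pi_2$-rules is decidable: identifying variables with the same value under a refuting assignment leaves a substitution in at most $|A|$ variables besides $\op$.
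\end{remark}

\section{Interpolation without Computable Approximations}\label{sec:two}

We now prove parts (b) and (c) of Theorem \ref{thm:B}. We adapt the passage from first-order theories to discriminator varieties, due to McKenzie \cite{McK} and used for unification by Burris \cite{Bur}. Our version starts from \emph{two} theories. Standard unifiability will depend only on the weaker one, whereas a $\Pi_2$-rule can ask whether its models expand to models of the stronger one.

\subsection{The Logic of a Pair of Theories}

Let $L_0\subseteq L_1$ be finite first-order languages containing $<$, whose only function symbols are a constant $c$ and a unary symbol $s$. Let $T_0\subseteq T_1$ be universal theories in these languages. Both contain the \emph{order axioms}: $<$ is a strict linear order, and $x<sx$. We use two conditions.
\begin{itemize}
\item[(E)] Each quantifier-free $\alpha(\ox,\oy)$ has a quantifier-free companion $\alpha^*(\oy)$, in $L_0$ if $\alpha$ is, with the following property. For $i=0,1$, if $\alpha$ is in $L_i$ and $\oa\in M\models T_i$, then $M\models\alpha^*(\oa)$ iff $\exists\ox\,\alpha(\ox,\oa)$ holds in some model of $T_i$ extending $M$.
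\item[(D)] Satisfiability of quantifier-free formulas is decidable in $T_0$ and in $T_1$, and the set of existential sentences provable in $T_0$ is decidable.
\end{itemize}

For $M\models T_0$ and $N\models T_1$ we define algebras on $M^0=M\times\{0\}$ and $N^1=N\times\mathbb Z_2$. The coordinates of an element are its \emph{base} and its \emph{bit}. The operations are
\[
c=(c,0),\quad s(a,\eps)=(sa,0),\quad (a,\eps)+(b,\eta)=(a,\eps+\eta),\quad (a,\eps)\cdot(b,\eta)=(a,\eps\eta),
\]
together with the following ones.
\begin{itemize}
\item For each predicate $Q$ of $L_0$, including equality, $Q^\sharp(\ox,y,z)$ is $y$ if the bases of $\ox$ satisfy $Q$, and $z$ otherwise.
\item For each predicate $Q$ of $L_1\setminus L_0$, $Q^\sharp(\ox,y)$ is $y$ if $y$ has bit $0$ or the bases of $\ox$ satisfy $Q$, and $y+y$ otherwise.
\end{itemize}
Let $\mathcal C$ be the class of isomorphic copies of these algebras. A formula is \emph{true} under an assignment if its value is $c$. Let $\vdash$ be preservation of truth over $\mathcal C$.

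We write an assignment as $(\oa,\eps)$, with $\oa$ the tuple of bases and $\eps$ the tuple of bits. A \emph{case term} is built from $L_0$-terms by case distinctions on quantifier-free $L_0$-formulas.

\begin{lemma}\label{lem:terms}
The term operations on $\mathcal C$ are exactly the maps of the following form. The base of the value at $(\oa,\eps)$ is given by a case term $t(\oa)$. Its bit is the truth value of a quantifier-free $L_1$-formula $\beta_\eps(\oa)$, where $\beta_0=\bot$. Both translations are effective.
\end{lemma}

\begin{proof}
Projections and basic operations have this form, and composition preserves it. Conversely, $c$, $s$, $x+x$ and the operations $Q^\sharp$ for $Q$ in $L_0$ produce $(t,0)$. For $\eps\ne0$, the indicator function of $\eps$ is a polynomial over $\mathbb Z_2$ without constant term, so it is the bit of a term. The bit of a term $y$ can be multiplied by the truth value of an atom, using $Q^\sharp(\dots,y,y+y)$ or $Q^\sharp(\dots,y)$. Sums and products now give a term with the required bit. Add it to $(t,0)$.
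\end{proof}

Consequently each formula $\phi$ has a \emph{table}: a family $(\phi_\eps)$ of quantifier-free $L_1$-formulas such that $\phi$ is true at $(\oa,\eps)$ iff $\phi_\eps(\oa)$ holds, and such that
\begin{equation}\label{eq:table}
\phi_0\text{ is in }L_0\quad\text{and}\quad\text{each }\phi_\eps\text{ implies }\phi_0 .
\end{equation}
Every family satisfying \eqref{eq:table} is the table of a formula. Indeed, let $t$ be $c$ if $\phi_0$ holds and $sc$ otherwise, and put $\beta_\eps=\neg\phi_\eps$ for $\eps\ne0$. In particular, finite sets of formulas can be replaced by single formulas.

\begin{proposition}\label{prop:pair}
\leavevmode
\begin{itemize}
\item[(i)] $\vdash$ is strongly algebraizable. It is finitely axiomatizable if $T_0$ and $T_1$ are finite.
\item[(ii)] If {\rm(E)} holds, then $\vdash$ has {\rm(M)} and {\rm(R)}. Right uniform interpolants are computable if $\alpha\mapsto\alpha^*$ is.
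\item[(iii)] If {\rm(E)} holds, $L_0=L_1$ and $T_0=T_1$, then $\vdash$ has left uniform interpolation.
\item[(iv)] If {\rm(D)} holds, then $\vdash$ and its standard admissibility problem are decidable.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Membership in $\mathcal C$ is expressed by the following first-order conditions. The set $M$ of elements $x+x$, with the predicates read off from the $Q^\sharp$, is a model of $T_0$. Either $M$ is the whole algebra, or there is $u\notin M$ such that $a\mapsto a+u$ is a bijection of $M$ onto its complement and the relations $Q^\sharp(\oa,u)=u$ expand $M$ to a model of $T_1$. In both cases the operations are as prescribed. So $\mathcal C$ is elementary, and finitely axiomatizable if the $T_i$ are finite. In particular, $\vdash$ is finitary.

The class $\mathcal C$ is closed under subalgebras: the theories are universal, and a subalgebra containing one element with bit $1$ contains both bits over each of its bases. A congruence identifying elements with different bases is total, by the operation $=^\sharp$. A congruence identifying $(a,0)$ with $(a,1)$ does so for every $a$, by $+$. Hence $M^0$ is simple, and the only proper nontrivial quotient of $N^1$ is $(N|_{L_0})^0$.

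Lemma \ref{lem:terms} provides a majority term: its base is $a_1$ if $a_1=a_2$ and $a_3$ otherwise, and its bit is the majority of the three bits. So $\mathcal C$ generates a congruence distributive variety $\mathbf K$. By J\'onsson's lemma \cite{Jon67}, its finitely subdirectly irreducible members lie in $HSP_U(\mathcal C)$. The nontrivial ones are therefore exactly the members of $\mathcal C$, and $\mathbf K=ISP(\mathcal C)$.

The relation $x=y$ has a table satisfying \eqref{eq:table}, so some formula $x\leftrightarrow y$ is true exactly when $x=y$. This formula and the equation $x=c$ algebraize $\vdash$ with semantics $\mathbf K$. Finally, a congruence distributive variety of finite type is finitely based if its finitely subdirectly irreducible members form a finitely axiomatizable class \cite{Jon79}. A finite basis of $\mathbf K$ translates into a finite calculus for $\vdash$ \cite{Font}.

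(ii) Given $\phi(\op,\oq)$, write $\eta$ for the bits of $\op$ and $\eps$ for those of $\oq$. Eliminating the bases of $\op$, define $\pi(\oq)$ by the table
\[
\pi_0=(\phi_{0,0})^*,\qquad \pi_\eps=\pi_0\wedge\bigvee_\eta(\phi_{\eta,\eps})^*\quad(\eps\ne0).
\]
Then $\phi\vdash\pi$. By (E), whenever $\pi$ is true under an assignment in $A\in\mathcal C$, some extension of $A$ in $\mathcal C$ contains values for $\op$ that make $\phi$ true. Here we use $i=0$ if $A=M^0$ and $i=1$ if $A=N^1$. Hence $\{\phi\}\cup\Sigma\vdash\Sigma'$ implies $\{\pi\}\cup\Sigma\vdash\Sigma'$, for all $\Sigma,\Sigma'$ without $\op$. This gives both (M) and (R).

(iii) Put $\theta'_\eps=\bigwedge_\eta\neg(\neg\phi_{\eta,\eps})^*$, and let $\theta(\oq)$ have the table $\theta_\eps=\theta_0'\wedge\theta'_\eps$. Clearly $\theta\vdash\phi$. Suppose that $\Sigma(\oq,\orr)\vdash\phi$ and that $\Sigma$ is true under an assignment over $M$. By \eqref{eq:table}, it stays true when all bits are set to $0$. Both assignments make $\phi$ true in $N^1$, for every model $N\supseteq M$ and all values of $\op$. By (E), $\theta'_\eps$ and $\theta'_0$ hold. So $\Sigma\vdash\theta$.

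(iv) We have $\phi\vdash\psi$ iff $T_0$ proves $\phi_0\to\psi_0$ and $T_1$ proves every $\phi_\eps\to\psi_\eps$. This is decidable.

If $\phi(\ox)$ is unifiable, then $T_0$ proves $\exists\ox\,\phi_0$. Conversely, if $T_0$ proves this sentence, Herbrand's theorem gives closed case terms $\overline t$ for which it proves $\phi_0(\overline t)$. Use Lemma \ref{lem:terms} to define $\sigma x_j$ as follows. Its base is $a_j$ if $\phi_0(\oa)$ holds, and $t_j$ otherwise. Its bit is $\eps_j$ if $\phi_\eps(\oa)$ holds, and $0$ otherwise. Then $\sigma$ unifies $\phi$, and it fixes every assignment that makes $\phi$ true. Thus $\phi/\psi$ is admissible iff $\phi\vdash\psi$ or $T_0$ does not prove $\exists\ox\,\phi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}(b)}

Take Post's string rewriting system \cite{Post} for a universal Turing machine with unary input. Its rules have nonempty sides, its initial words are $\triangleright q_01^n\triangleleft$, and its halting state is $h$. Add new letters $o,o'$ with the rules $o\to\triangleright o'\triangleleft$, $o'\to o'1$ and $o'\to q_0$. From $n$ we can compute a derivation
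\[
o=w_0\to w_1\to\dots\to w_k=\triangleright q_01^n\triangleleft
\]
in which $h$ does not occur. The word $w_k$ rewrites to a word containing $h$ iff the machine halts on $n$. With a new letter $\#$, put $W_n=w_0\#\cdots w_k\#$. Let $\mathcal G$ consist of the rules $(u,v)$ and the pairs $(\lambda,\lambda)$ for all letters $\lambda$, including $\#$.

Let $L_0$ have a unary predicate $P_\lambda$, called a \emph{label}, for each letter. The theory $T_0$ consists of the order axioms and the statement that no point has two labels. For a word $w=\lambda_0\cdots\lambda_{j-1}$, let $P_w(x)$ be $\bigwedge_{i<j}P_{\lambda_i}(s^ix)$. The language $L_1$ adds a binary predicate $R$, and $T_1$ adds the axioms
\begin{align}
&R(c,s^2c),\tag{A1}\\
&R(x,y)\wedge P_u(x)\wedge P_v(y)\to R(s^{|u|}x,s^{|v|}y)\qquad\text{for }(u,v)\in\mathcal G,\tag{A2}\\
&R(x,y)\to\neg P_h(x).\tag{A3}
\end{align}
The Appendix proves (D) and (E) for this pair, with $\alpha^*$ computable. By Proposition \ref{prop:pair}, only the undecidability claim remains.

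\begin{lemma}\label{lem:machine}
If the machine halts on $n$, then $T_1$ proves $\neg P_W(c)$ for some word $W$ extending $W_n$. Otherwise, every model of $T_0$ satisfying $P_{W_n}(c)$ expands to a model of $T_1$.
\end{lemma}

\begin{proof}
In the first case, continue the derivation to a word $w_m$ containing $h$, and put $W=w_0\#\cdots w_m\#w_m\#$. Assume $P_W(c)$. By (A1) and (A2), $R$ relates the start of each block $w_i$, $i\le m$, to the start of the next block. Copying the letters of $w_m$ then brings the first coordinate to an occurrence of $h$, contrary to (A3).

In the second case, take the least $R$ satisfying (A1) and (A2). Each of its pairs has the form $(s^{|u|}c,s^{2+|v|}c)$, where $(u,v)$ is a concatenation of pairs from $\mathcal G$, and both $u$ and $o\#v$ are spelled starting at $c$. The words $u$ and $v$ contain the same number $m$ of symbols $\#$. So the labels starting at $c$ begin with $m+1$ complete blocks $y_0\#\cdots y_m\#$, and $y_i\to^*y_{i+1}$ for $i<m$. If $s^{|u|}c$ had label $h$, then $h$ would occur in $y_m$. This would give $m>k$ and $w_k=y_k\to^*y_m$, so the machine would halt. Hence (A3) holds.
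\end{proof}

Let $\gamma(p,q)$ be true iff the base of $q$ is not $c$ or the bit of $p$ is $0$. Let $\psi_n(q)$ be true iff the base of $q$ is not $c$ or $P_{W_n}(c)$ fails. Both tables satisfy \eqref{eq:table}. We show that $\forall p\,\gamma/^2\psi_n$ is admissible iff the machine does not halt on $n$.

Suppose it halts, and take $W$ from Lemma \ref{lem:machine}. Let $\sigma q$ be a closed term whose base is $c$ if $P_W(c)$ holds, and $sc$ otherwise. Then $\sigma\gamma$ is valid in each $M^0$ because all bits are $0$, and in each $N^1$ because $P_W(c)$ fails. But $\sigma\psi_n$ fails over any model of $T_0$ satisfying $P_W(c)$.

Suppose it does not halt, and let $\sigma$ be $p$-invariant with $\nvdash\sigma\psi_n$. Then some $M\models T_0$ satisfies $P_{W_n}(c)$ and contains a tuple at which the case term of $\sigma q$ has value $c$. Expand $M$ to $N\models T_1$. In $N^1$, use this tuple for the bases and give $p$ bit $1$. This refutes $\sigma\gamma$. So the rule is admissible, and (b) is proved.

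\subsection{Proof of Theorem \ref{thm:B}(c)}

Let $L_0=L_1$ have a unary predicate $P$ and a binary predicate $G$. Write $\mathrm{Cl}_n(\ox)$ for $\bigwedge_{i<j\le n}G(x_i,x_j)$, and number the Turing machines $2,3,\dots$. The theory $T_0=T_1$ consists of the order axioms, symmetry and irreflexivity of $G$, the axiom $G(x,y)\to x<c$, and
\begin{equation}\label{eq:clique}
\mathrm{Cl}_n(\ox)\to P(s^tc)\qquad\text{whenever machine $n$ halts in exactly $t$ steps.}
\end{equation}
The Appendix proves (D) and (E), so Proposition \ref{prop:pair} again gives everything except undecidability.

Identify a quantifier-free formula with the constant table it determines, and consider the rules
\[
\forall p_1\dots p_n\,\bigl(q=c\to\neg\mathrm{Cl}_n(\op)\bigr)\;\Big/^{2}\;\Bigl(q=c\to\bigvee_{t\le m}\neg P(s^tc)\Bigr).
\]
Suppose that some machine $k\le n$ halts in exactly $t>m$ steps. Let $\sigma q$ have base $c$ iff $P(s^tc)$ fails. Then $\sigma$ unifies the premise, by \eqref{eq:clique}. It does not unify the conclusion, which fails over the model $\omega$ with $P$ false only at $t$.

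Suppose that there is no such machine, and that a $\op$-invariant instance of the conclusion fails over $M$. Add an $n$-clique below $M$, with $c$ as the successor of each new point. This is a model of the theory, because $P(s^tc)$ holds for all $t\le m$. It refutes the corresponding instance of the premise.

Thus the rule is admissible iff every halting machine $k\le n$ halts within $m$ steps. A decision procedure would let us compute such an $m$ from $n$, and so solve the halting problem. This proves (c).

\section{Conclusions and Further Work}\label{sec:conc}

Computable approximations suffice to reduce admissibility of $\Pi_2$-rules to standard admissibility. They cannot be replaced by local tabularity, by Maehara and right uniform interpolation together, or by the mere existence of uniform interpolants on both sides.

These sharpness statements concern the general transfer theorem. We do not claim that an individual logic must have approximations for its $\Pi_2$-rules to be decidable. The logics of Section \ref{sec:two} were built for the purpose, and they leave two questions. Can the logic in Theorem \ref{thm:B}(b) be a normal modal logic? Can the logic in Theorem \ref{thm:B}(c) be finitely axiomatizable?

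\appendix
\section*{Appendix}

We verify (E) and (D) for the theories used in parts (b) and (c).

\subsection*{(A) Condition (E)}

A \emph{diagram} is a conjunction $\delta(\ox,\oy)$ that orders its variables strictly and linearly, decides every other relational atom on them, and contains, for some of the $x_i$, one equation $sx_i=z$ with $z$ a later variable.

Modulo the order axioms, $\exists\ox\,\alpha$ can be effectively rewritten, in the same language, as a disjunction of formulas $\alpha'\wedge\exists\ox'\,\delta(\ox',\overline t)$. Here $\alpha'$ is quantifier-free, $\delta$ is a diagram, and the terms $\overline t$ include $c$ and contain no quantified variable. To do this, first name by new quantified variables all subterms containing quantified variables. Then $s$ is applied to such variables only in conjuncts $sx=z$. Distinguish cases according to whether a quantified variable equals another one or one of the remaining terms. If it does, eliminate it by substitution and repeat. Replace two conjuncts $sx=z$, $sx=z'$ by $sx=z$, $z=z'$. Finally, distinguish cases on all remaining atoms and identify equal terms.

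It therefore suffices to treat a diagram $\delta$. We discard diagrams that give a point two labels or violate one of the first three axioms on $G$. Let $\delta^-$ be the part of $\delta$ not involving $\ox$; it is a necessary condition for realizing $\delta$. Given $M\models\delta^-(\oa)$, construct $M[\delta]$ as follows. Insert new points $x_1,\dots,x_n$ with the prescribed order, unary predicates and successors. Put an unlabelled $\omega$-chain on top, with $s$ as its successor function. Send each $x_i$ without a prescribed successor to the first point of the chain.

\medskip\noindent\emph{Part (b).}
If $\delta$ is an $L_0$-diagram, then $M[\delta]$ is a model of $T_0$ realizing it. If moreover $M\models T_1$, keeping the relation $R^M$ makes $M[\delta]$ a model of $T_1$. So $\delta^*=\delta^-$ works for both theories.

Now let $\delta$ be an $L_1$-diagram and $M\models T_1$. Interpret $R$ in $M[\delta]$ as the closure under (A2) of $R^M$ and the pairs asserted by $\delta$. Call a pair \emph{bad} if it is denied by $\delta$, or lies in $M^2\setminus R^M$, or has first coordinate labelled $h$. If the closure has no bad pair, then $M[\delta]$ is a model of $T_1$ that extends $M$ and realizes $\delta$.

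Conversely, suppose that $\delta(\overline b,\oa)$ holds in a model $N\supseteq M$ of $T_1$. Define $j$ outside the top chain by $j|_M=\mathrm{id}$ and $j(x_i)=b_i$. This map preserves labels, and it commutes with $s$ wherever both sides are defined. For each pair $(x,y)$ in the closure with $x$ outside the chain, we have $R^N(jx,y')$ for some $y'$, and we can take $y'=jy$ if $y$ is also outside the chain. This follows by induction, because an application of (A2) reads only labelled points, and these lie outside the chain. Hence the closure has no bad pair.

It remains to express the absence of bad pairs. Each application of (A2) advances both coordinates along $s$. An $s$-path visits each $x_i$ at most once, and never leaves $M$ or the chain after entering it. After $n$ applications, therefore, either one coordinate is in the chain or both are in $M$. In the first case no further application is possible. In the second, the pair is bad or belongs to $R^M$, which is closed under (A2) and has no bad pairs.

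So it suffices to inspect derivations of length at most $n$ from the pairs asserted by $\delta$. Their outcome depends only on the atomic type of the elements $s^ka_i$ with $k\le n\ell$, where $\ell$ is the greatest length of a word in $\mathcal G$. Let $\delta^*$ be the conjunction of $\delta^-$ with the disjunction of those types for which no bad pair occurs. This formula is computable from $\delta$.

\medskip\noindent\emph{Part (c).}
Give $M[\delta]$ only the $G$-pairs of $M$ and those asserted by $\delta$. Every clique containing a new point lies within $\ox,\oa$. So $M[\delta]$ is a model iff $M\models P(s^tc)$ for each axiom \eqref{eq:clique} whose antecedent is realized within $\delta$. There are finitely many such axioms, at most one for each clique size. Their conclusions are also necessary for realizing $\delta$ in any extension. Let $\delta^*$ be their conjunction with $\delta^-$.

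\subsection*{(B) Condition (D)}

Suppose that a quantifier-free formula $\alpha$ is satisfied in a model $N$ of one of our theories. Retain only the values of the subterms of $\alpha$ and of $s^2c$, with their relations. Put an $\omega$-chain on top, and send to its first point every retained element whose successor was not retained.

In part (b), leave the chain unlabelled and, for $T_1$, close $R$ under (A2). The closure is finite and computable. The argument with $j$ above shows that it adds no pair of retained points and respects (A3).

In part (c), let the chain satisfy $P$ and carry no $G$-pairs. The axioms \eqref{eq:clique} are preserved, since $s^tc$ either keeps its value or lies in the chain. In such a structure with $k$ retained points, only the axioms with $n\le k$ and $t<k$ need checking, and these can be listed.

In both cases, $\alpha$ is satisfiable iff it is satisfied in a model of this shape. The finitely many candidates can be listed and tested effectively.

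Finally, an existential sentence follows from $T_0$ iff it holds in all models generated by $c$. These are the structures $(\omega,0,+1,<)$ with arbitrary pairwise disjoint unary predicates, and with $G$ empty in part (c). The question is thus a sentence of the monadic second-order theory of $(\omega,<)$, which is decidable by B\"uchi's theorem \cite{Buc}.

\end{document}
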